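# The inverse Abel theorem for residues of arbitrary order, and its monodromy obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a residue current extends, given that its Abel–Radon transform extends. We treat every codimension and every positive degree of the transform. We also allow residues of infinite order, which have essential singularities along their support. When the planes of the larger domain through each point form a connected set, the support always extends, and the residue extends if and only if an additive monodromy vanishes. This monodromy can be nonzero, so the unconditional statements in the literature are false. We also classify the locally residual currents whose transform is rational.

## 1. Introduction

Fix $n,p\ge1$, $N=n+p$ and $1\le q\le n$. Let $G$ be the Grassmannian of $p$-planes $H_t\subset\mathbb P^N$. Let $\rho$ and $\pi$ be the projections of the incidence variety $\{(t,P):P\in H_t\}$ to $G$ and $\mathbb P^N$. For $D\subset G$ open, put
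$$U_D=\bigcup_{t\in D}H_t,\qquad D_P=\{t\in D:P\in H_t\}.$$
A locally residual current $\alpha$ of bidegree $(p+q,p)$ on $U_D$ has an Abel–Radon transform $\mathcal R(\alpha)=\rho_*\pi^*\alpha$, which is a meromorphic $q$-form on $D$ [F1]. We omit nonzero universal constants. The inverse problem asks whether $\alpha$ extends when $\mathcal R(\alpha)$ does. The case $q=0$ is excluded because $\mathcal R([V])$ is constant for every $V$.

### Previous results

For currents $\varphi\wedge[V]$, Griffiths [Gr] proved algebraicity when the transform vanishes. Henkin and Passare [HP] treated rational transforms, and extension to larger domains under a convexity hypothesis. Collion [Co] treated algebraic transforms on curves, and Weimann [W] weakened the rationality hypothesis.

For general locally residual currents, Fabre [F2] proved that $\mathcal R(\alpha)=0$ implies extension to $\mathbb P^N$. The main theorem of [F1] (Theorem 3 of the arXiv version) states, for $p=1$ and $q=n$:

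> If $\mathcal R(\alpha)$ extends meromorphically to a larger domain, then $\alpha$ extends as a locally residual current to the corresponding union of planes.

The most general statement I know is [F3, Theorem 2], which asserts this for all $p$ and $q$. Both statements need a correction.

**Example 1.** In $\mathbb P^2$, write lines as $x=ay+b$. Near the line $x=1$, take
$$\alpha=\log x\;dx\wedge dy\wedge\bar\partial(1/y^3).$$
Then
$$\mathcal R(\alpha)=\operatorname*{Res}_{y=0}\frac{\log(b+ay)\,(db+y\,da)}{y^3}=d\Big(\frac{a^2}{2b}\Big).$$
This form is rational, and it is holomorphic on $D=\{b\neq0\}$, the set of all lines missing two given points. Since $\log x$ is multivalued, $\alpha$ extends neither to $\mathbb P^2$ nor to $U_D$.

The proofs in [F1, F3] assume that certain primitives are single-valued. Here one of them is $\log b$.

### New results

A *residue class* is a section of the local cohomology sheaf $\mathcal H^p_V(\Omega^{p+q})$, where $V$ is analytic of pure codimension $p$. The classes of finite order are the $\bar\partial$-closed locally residual currents. A class such as $[e^{1/f}\psi]$, for $p=1$, has infinite order. Section 2 defines *meromorphic* classes; those of finite order are exactly the locally residual currents.

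Throughout, $\alpha$ is a residue class of arbitrary order near a plane $H_0=H_{t_0}$, and $V$ is its support. Let $\mathcal A$ be the vector space of residue classes on all of $\mathbb P^N$.

**Theorem A.** *The class $\alpha$ continues analytically along a path in $G$ if and only if $\mathcal R(\alpha)$ continues holomorphically along it. Continuation preserves finite order. Moreover, $\mathcal R(\alpha)=0$ if and only if $\alpha$ is the germ of an element of $\mathcal A$.*

Call a domain $D$ *fibre-connected* if every nonempty $D_P$ is connected. Examples are $G$ and convex domains in a standard affine chart. Say that $V$ *contains* a projective variety if it contains that variety's whole germ along $H_0$.

**Theorem B.** *Let $D\subset G$ be a domain, $Z\subsetneq D$ an analytic subset, and $t_0\in D\setminus Z$. Suppose that $\mathcal R(\alpha)$ extends holomorphically to $D\setminus Z$.*

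1. *Continuation along a loop $\gamma$ sends $\alpha$ to $\alpha+\kappa(\gamma)$, for a homomorphism*
$$\kappa:H_1(D\setminus Z,\mathbb Z)\to\mathcal A .$$
*The support of $\kappa(\gamma)$ is contained in $V$. If $\gamma$ is a meridian of $Z$, this support is a union of $n$-planes.*
2. *If $D$ is fibre-connected, then $V$ is the germ along $H_0$ of a closed analytic subset of $U_D$ of pure dimension $n$. No growth condition along $Z$ is needed.*
3. *If $D$ is fibre-connected and $\mathcal R(\alpha)$ is meromorphic on $D$, then $\alpha$ extends to a meromorphic class on $U_D$ if and only if $\kappa=0$. The extension is unique, has finite order if $\alpha$ does, and has no poles exactly when $\mathcal R(\alpha)$ has none.*

**Corollary.** *Let $D$ be fibre-connected and $\mathcal R(\alpha)$ meromorphic on $D$. Then $\alpha$ extends meromorphically to $U_D$ in each of these cases:*

- *(a) $V$ contains no $n$-dimensional projective variety;*
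- *(b) $H^1(D,\mathbb C)=0$ and $V$ contains no $n$-plane;*
- *(c) $H^1(D,\mathbb C)=0$ and $\mathcal R(\alpha)$ is holomorphic on $D$.*

This follows from parts 1 and 3, since meridians generate the kernel of the surjection $H_1(D\setminus Z)\to H_1(D)$.

**Theorem C.** *Suppose that $\alpha$ has finite order and $V\cap H_0$ is finite. Then $\mathcal R(\alpha)$ is rational if and only if, near $H_0$, $\alpha$ is a finite sum*
$$\alpha=\alpha_0+\sum_k(\log f_k)\,\kappa_k ,$$
*where:*

- *$\alpha_0$ is a locally residual current on $\mathbb P^N$;*
- *$\kappa_k\in\mathcal A$ has finite order and is supported on one $n$-plane, which meets $H_0$ in one point;*
- *$f_k$ is a rational function, regular and nonzero at that point.*

If one starts from a class with poles, one takes $H_0$ to be a generic plane, which misses the poles.

The finite-order case of Theorem A corresponds to [F2] and to the local step in [F1, F3]. To my knowledge, the infinite-order case and Theorems B and C are new. The use of moments and of integration along pencils comes from [Gr, HP, F1]. We add the classical prolongation of the Killing equation, which treats all $q$ at once with exponential bounds, and a theorem of Sadullaev and Chirka, which handles infinite order.

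## 2. Preliminaries

### Residue classes

We use the following standard facts about local cohomology with values in a holomorphic vector bundle on a manifold $M$; see [ST]. Write $\mathcal J_V$ for the ideal sheaf of $V$.

**(L1)** If $\operatorname{codim}V\ge c$, then $\mathcal H^j_V=0$ for $j<c$. Hence $H^c_V(M)=\Gamma(M,\mathcal H^c_V)$, and we may enlarge $V$ among sets of codimension $\ge c$. A class of codimension $c$ supported in an analytic set of codimension $>c$ is zero.

**(L2)** Where $V=\{y_1=\dots=y_c=0\}$ is smooth, a class is uniquely a Laurent series $\sum_{m\in\mathbb N^c}\varphi_m(x)y^{-m-\mathbf 1}$, convergent for $y_1\cdots y_c\ne0$. Thus the conditions $\alpha=0$ and $\mathcal J_V^k\alpha=0$ propagate along irreducible components. In particular, the support is a union of components of $V$. *Finite order* means that locally $\mathcal J_V^k\alpha=0$ for some $k$.

**(L3)** Let $S$ be analytic of codimension $\ge p+1$, and let $\alpha$ be a class of codimension $p$ on $M\setminus S$. The closure of its support is analytic by Remmert–Stein. The long exact sequence gives a class $\delta\alpha\in\Gamma(M,\mathcal H^{p+1}_S)$, depending $\mathcal O$-linearly on $\alpha$. It vanishes exactly when $\alpha$ extends across $S$.

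In (L3), call $\alpha$ *meromorphic on $M$* if $\delta\alpha$ has finite order. Equivalently, for each local $g\in\mathcal J_S$, some $g^k\alpha$ extends across $S$.

The correspondence
$$[\psi/(f_1\cdots f_p)]\longmapsto\psi\wedge\bar\partial(1/f_1)\wedge\dots\wedge\bar\partial(1/f_p)$$
identifies finite-order classes with $\bar\partial$-closed locally residual currents, compatibly with Dolbeault cohomology [DS, Bj]. Taking principal values identifies finite-order meromorphic classes with locally residual currents.

For a class $\alpha$ of any order on $U_D$, define $\mathcal R(\alpha)$ by applying $\rho_*\pi^*$ to a Dolbeault representative of its image in $H^p(U_D,\Omega^{p+q})$. The result is a holomorphic $q$-form. Where the support meets the planes in finite sets, the fibre integral is the sum of the local residues.

### Incidence geometry

Let $E$ be a locally closed submanifold of dimension $e\le n$ through $P\in U_D$. Choose $t\in D_P$ with $T_PH_t\cap T_PE=0$. Then $\rho|_{\pi^{-1}E}$ is an immersion at $(t,P)$. Therefore:

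$(*)$ *The planes of $D$ meeting $E$ contain a submanifold of codimension $n-e$ in $G$.*

**Lemma 1.** *Let $D$ be a domain and $W\subset U_D$ a closed analytic set of pure dimension $n$. Every irreducible component of $W$ meets every $H_t$, $t\in D$. A generic $H_t$ meets $W$ in a fixed finite number $\deg W$ of points. This number is positive on each component and additive over components.*

*Proof.* For a component $W'$, the set $\pi^{-1}W'\cap\rho^{-1}D$ has pure dimension $\dim G$ and is proper over $D$. Its image is analytic by Remmert's theorem and has interior by $(*)$, so it is $D$. The map is therefore generically a finite covering. A generic plane misses the intersections of distinct components. ∎

Consequently, two classes on $U_D$, meromorphic or not, agree as soon as they agree near one $H_t$.

A *family* over an open subset of $G$, or along a path, consists of germs $\alpha_t$ along $H_t$ that are locally in $t$ induced by a single class. Analytic continuation is understood in this sense. By Lemma 1 and (L2), it is unique, satisfies the monodromy theorem, and preserves finite order and the degree of the support.

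**Lemma 2.** *Let $D$ be fibre-connected.*

*(a) A family of classes, or of analytic sets, over $D$ comes from a class, or a closed analytic set, on $U_D$.*

*(b) If $Z\subset D$ is analytic of codimension $\ge c\ge1$, then*
$$S(Z)=\{P\in U_D:D_P\subset Z\}$$
*is analytic of dimension $\le n-c$. Moreover, $D\setminus Z$ is fibre-connected and $U_{D\setminus Z}=U_D\setminus S(Z)$.*

*Proof.* (a) The germ of $\alpha_t$ at $P$ is locally constant in $t\in D_P$, hence constant. So the local representatives agree on overlaps.

(b) Trivialize the submersion $\pi$ near a point $(t,P)$. As the fibres are connected, a fibre lies in $\rho^{-1}Z$ exactly when its local piece does. Thus $S(Z)$ is locally an intersection of analytic sets. The dimension bound follows from $(*)$. Finally, a proper analytic subset does not disconnect $D_P$. ∎

## 3. Reconstruction from moments

Let $B$ be a domain in a complex vector space, with coordinate $s$. Call a scalar class $\mu$ of codimension $p$ on $B\times\mathbb C^p_y$ *proper* if its support is proper over $B$. The support then lies in $\{Q_1=\dots=Q_p=0\}$ for some monic $Q_j\in\mathcal O(B)[y_j]$.

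Locally over $B$, the class has a Čech representative $F$ holomorphic on $\{Q_1\cdots Q_p\ne0\}$. Its total residue against a function $g$ is
$$\langle\mu,g\rangle(s)=(2\pi i)^{-p}\int F(s,y)\,g\,dy,$$
where we integrate over a product of small contours surrounding the roots of the $Q_j(s,\cdot)$. The *moments* of $\mu$ are $u_m=\langle\mu,y^m\rangle$, $m\in\mathbb N^p$.

Cauchy's formula, applied one variable at a time, shows that $\mu$ is also represented by
$$\Big\langle\mu,\prod_j(\zeta_j-y_j)^{-1}\Big\rangle=\sum_m u_m(s)\,\zeta^{-m-\mathbf 1},\tag{1}$$
the expansion being valid for large $|\zeta_j|$. So the moments determine $\mu$.

Call a sequence $(u_m)$ of holomorphic functions *tame* if $|u_m|\le C^{|m|+1}$ on each compact set, with $C$ depending on the set. The moments of a proper class are tame. Differentiation and shifts of the index preserve tameness.

We use two published theorems. In both, $\Delta$ is a polydisc.

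- **Sadullaev–Chirka** [SC, Theorem 1]. Let $f$ be holomorphic on $\Delta\times\{|w|<\varepsilon\}$. Suppose that for each $s$ in a nonpluripolar set, $f(s,\cdot)$ extends holomorphically to $\mathbb C$ minus a closed polar set. Then $f$ extends holomorphically to $\Delta\times\mathbb C$ minus a closed pluripolar set.
- **Oka–Nishino** [Ni]. A pseudoconcave subset of $\Delta\times\mathbb C$ with bounded fibres, whose fibres are finite over a nonempty open set, is analytic.

They have the following consequence.

**(E)** *Let $f$ be holomorphic near $B\times\{\infty\}$ in $B\times\mathbb P^1_\zeta$. Suppose that over a nonempty open subset of $B$, it extends holomorphically off a hypersurface that avoids $\zeta=\infty$. Then the same holds over $B$.*

Indeed, take a polydisc $\Delta\Subset B$ meeting that open subset. Apply the first theorem with $w=1/\zeta$ and with $w=1/(\zeta-1)$. The minimal singular set of the resulting extension is pseudoconcave, so it is analytic by the second theorem. Now continue along chains of polydiscs. The extensions patch because they agree near $\zeta=\infty$.

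**Lemma 3.** *Let $\mu$ be a proper class over a nonempty open set $B'\subset B$. If its moments extend to a tame sequence on $B$, then $\mu$ extends uniquely to a proper class over $B$.*

*Proof.* Since moments determine a class, uniqueness is clear and we may shrink $B'$. Assume that $B'$ is connected and that the support is a disjoint union of graphs $y=\sigma_\nu(s)$. Assume also that, for fixed $j$, any two of the functions $\sigma_{\nu,j}$ are identical or nowhere equal.

For a polynomial $g(y)$, the function
$$f_{j,g}(s,\zeta)=\sum_{k\ge0}\langle\mu,g\,y_j^k\rangle\,\zeta^{-k-1}$$
is holomorphic near $B\times\{\infty\}$ by tameness. Over $B'$ it equals $\langle\mu,g/(\zeta-y_j)\rangle$. By (E), its singular set is the zero set of a monic polynomial in $\zeta$ over $\mathcal O(B)$.

Fix $\nu$ and $j$. Choose $s\in B'$ such that the part of the functional $\langle\mu,\cdot\rangle(s)$ at $\sigma_\nu(s)$ is nonzero. Runge's theorem gives a polynomial $g$ on which this part is close to $1$ and all other parts are close to $0$. Then $f_{j,g}(s,\cdot)$ has nonzero residue at $\sigma_{\nu,j}(s)$. This residue is holomorphic in $s$, so the graph of $\sigma_{\nu,j}$ lies in the singular set of $f_{j,g}$.

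Taking products over $\nu$, we obtain monic polynomials $Q_j\in\mathcal O(B)[y_j]$ that vanish on the support of $\mu$. Put
$$E(s,y,\zeta)=\prod_j\frac{Q_j(s,\zeta_j)-Q_j(s,y_j)}{\zeta_j-y_j}.$$
This is a polynomial in $(y,\zeta)$. Consider the series
$$\sum_{k\in\mathbb N^p}\frac{\big\langle\mu,\;E\prod_jQ_j(s,y_j)^{k_j}\big\rangle}{\prod_jQ_j(s,\zeta_j)^{k_j+1}}.\tag{2}$$
The numerators are polynomials in $\zeta$ of bounded degree. Their coefficients $c_k(s)$ extend holomorphically to $B$ and are locally bounded by $C^{|k|+1}$.

Over $B'$ we may integrate on contours where all $|Q_j|$ are as small as we wish. Hence $|c_k|^{1/|k|}\to0$ locally uniformly on $B'$. By the two-constants theorem, the same holds on $B$.

So (2) converges locally uniformly on $\{Q_1\cdots Q_p\neq0\}$ over all of $B$. Over $B'$, summing the geometric series gives (1). Thus (2) represents the required extension. ∎

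## 4. The transform controls the moments

Take affine coordinates $(x,y)\in\mathbb C^n\times\mathbb C^p$ and write $H_{a,b}=\{x=ay+b\}$. The incidence variety has coordinates $(a,b,y)$, and $\pi(a,b,y)=(ay+b,y)$. We work over an open set of planes that meet the support of $\alpha$ only in the affine part. There the pulled-back coefficients of $\alpha$ are proper classes.

Introduce the frame
$$e_i=\partial_{x_i},\qquad h_j=\partial_{y_j}+\sum_ia_{ij}\partial_{x_i}.$$
For $I=(i_1,\dots,i_q)$, pull back the coefficients of $\alpha$ and set
$$\beta_I=\alpha(e_{i_1},\dots,e_{i_q},h_1,\dots,h_p),\qquad w_I^m(a,b)=\langle\beta_I,y^m\rangle .$$

**Lemma 4.**

*(a) $w_I^0$ is the coefficient of $db^I$ in $\mathcal R(\alpha)$.*

*(b) Every $b$-derivative of order $|m|+1$ of $w_I^m$ is a linear combination of $(a,b)$-derivatives of order $|m|+1$ of the $w_J^0$. The coefficients are constants whose absolute values sum to at most $3^{|m|}$.*

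*(c) The $m$-th moment of each pulled-back coefficient of $\alpha$ is a linear combination of derivatives of order $\le p$ of the $w_I^{m+m'}$ with $|m'|\le p$. The coefficients are polynomials in $a$, independent of $m$.*

*Proof.* (a) The coframe dual to $(e_i,h_j)$ pulls back to $(\theta_i,dy_j)$, where $\theta_i=db_i+\sum_jy_j\,da_{ij}$. Only terms containing every $dy_j$ survive fibre integration. Hence $\mathcal R(\alpha)=\sum_{i_1<\dots<i_q}\langle\beta_I,\theta^I\rangle$.

(c) The vector fields $\xi_{ij}=\partial_{a_{ij}}-y_j\partial_{b_i}$ annihilate pulled-back scalar classes. They also satisfy $\xi_{ij}h_l=\delta_{jl}e_i$. So applying $\xi_{ij}$ to $\beta_I$ replaces $h_j$ by $e_i$. At most $p$ such operations produce any component of $\alpha$ in the frame $(e,h)$. With $\epsilon_j$ the $j$-th unit multi-index, every proper class $\mu$ satisfies
$$\langle\xi_{ij}\mu,y^m\rangle=\partial_{a_{ij}}\langle\mu,y^m\rangle-\partial_{b_i}\langle\mu,y^{m+\epsilon_j}\rangle.\tag{3}$$
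This proves (c).

(b) Fix $j$ and a $(q-1)$-tuple $I'$. Since $\alpha$ is alternating,
$$\xi_{ij}\beta_{lI'}+\xi_{lj}\beta_{iI'}=0 .$$
Put $v_l=w_{lI'}^{m+\epsilon_j}$. By (3),
$$\partial_{b_i}v_l+\partial_{b_l}v_i=K_{il},\qquad K_{il}:=\partial_{a_{ij}}w^m_{lI'}+\partial_{a_{lj}}w^m_{iI'}.$$
This is an inhomogeneous Killing equation. It gives
$$2\,\partial_{b_i}\partial_{b_k}v_l=\partial_{b_i}K_{kl}+\partial_{b_k}K_{il}-\partial_{b_l}K_{ik}.$$
Thus each second $b$-derivative of $w^{m+\epsilon_j}$ is a sum of six terms $\pm\frac12\partial_a\partial_bw^m$. Differentiate $|m|$ more times in $b$ and use induction on $|m|$. ∎

## 5. Proof of Theorem A

Choose unitary homogeneous coordinates $[X:Y]$, with $X\in\mathbb C^n$, $Y\in\mathbb C^{p+1}$ and $H_0=\{X=0\}$. Let $B_r$ be the set of planes $X=AY$ with operator norm $\|A\|<r$. It is the ball of radius $\arctan r$ for the metric on $G$ given by the largest principal angle. It is fibre-connected, and
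$$U_{B_r}=\{|X|<r|Y|\}.$$

**Proposition 5.** *If $V\cap H_0$ is finite and $\mathcal R(\alpha)$ extends holomorphically to $B_r$, then $\alpha$ extends to $U_{B_r}$.*

*Proof.* Call a unit linear form $\ell(Y)$ *admissible* if it vanishes at no point of $V\cap H_0$. Put $C_\ell(r)=\{|X|<r|\ell(Y)|\}$. The map $x=X/\ell(Y)$ makes this set a product $\{|x|<r\}\times\mathbb C^p$.

*Step 1: extension to $C_\ell(r)$.* Fix an admissible $\ell$. After a unitary change of $Y$, take $\ell=Y_0$ and use the chart $Y_0=1$. Fix $r'<r$. For small $\varepsilon$, the $w^m_I$ are defined and tame on $\{|a|,|b|<\varepsilon\}$, and the $w^0_I$ are holomorphic on
$$\Omega=\{|a|<\varepsilon,\ |b|<r'\}.$$

Let $T_I^m$ be the Taylor polynomial of $w_I^m$ in $b$, at $b=0$, of degree $|m|$. Taylor's formula reads
$$w_I^m(a,b)=T_I^m(a,b)+\frac1{|m|!}\int_0^1(1-\tau)^{|m|}\,d_b^{|m|+1}w_I^m(a,\tau b)[b,\dots,b]\,d\tau .$$
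Substitute Lemma 4(b) in the integrand. The right side is then holomorphic on $\Omega$ and extends $w_I^m$.

By Cauchy's inequalities, the $T_I^m$ are tame, and the integrand is bounded on compact sets by $C^{|m|+1}(|m|+1)!$. So the extended $w_I^m$ are tame on $\Omega$.

Apply Lemma 4(c), set $a=0$, and let $r'\to r$. The moments of the coefficients of $\alpha$ extend to tame sequences on $\{|x|<r\}$. By Lemma 3, there is a unique proper class $\alpha_\ell$ on $C_\ell(r)$ that equals $\alpha$ for small $|x|$.

*Step 2: gluing.* Fix $\ell$ and $r'<r''<r$. The set
$$K=\operatorname{supp}\alpha_\ell\cap\{|x|\le r''\}$$
is compact. For $\ell'$ close to $\ell$, the ratio $\ell'/\ell$ is uniformly close to $1$ on $K$. Hence $K\cap C_{\ell'}(r')\subset C_\ell(r'')$.

Define a class on $C_{\ell'}(r')$ to be $\alpha_\ell$ on the intersection with $C_\ell(r'')$, and zero off $K$. It is proper for $x'=X/\ell'(Y)$, because $K$ is compact in $\{\ell'\ne0\}$. For small $|x'|$, both it and $\alpha$ are supported near $V\cap H_0$, where they agree. By uniqueness it equals $\alpha_{\ell'}$ on $C_{\ell'}(r')$.

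So for fixed $P=[X:Y]$, the germ of $\alpha_\ell$ at $P$ is locally constant on the set of admissible $[\ell]$ with $P\in C_\ell(r)$. That set is nonempty exactly when $|X|<r|Y|$. It is then a ball or an affine space with finitely many complex hyperplanes removed, so it is connected. Hence the $\alpha_\ell$ glue to an extension of $\alpha$ on $U_{B_r}$. ∎

*Proof of Theorem A.* A continuation of $\alpha$ clearly gives one of $\mathcal R(\alpha)$.

Conversely, let $\mathcal R(\alpha)$ continue along $\gamma$. By compactness there is a small $\eta>0$ such that its germ at each $\gamma(\tau)$ extends to the metric ball $B(\gamma(\tau),4\eta)$.

Suppose $\alpha$ has been continued up to $\tau$. Choose $t$ within distance $\eta$ of $\gamma(\tau)$, in a ball over which this germ of $\alpha$ is represented, such that $H_t$ meets its support in a finite set. Proposition 5, centred at $t$, extends the class over $B(t,3\eta)\supset B(\gamma(\tau),2\eta)$. The extension agrees with the germ at $\gamma(\tau)$ by Lemma 1. Since $\eta$ is fixed, finitely many steps reach the end of the path. Finite order is preserved, as noted after Lemma 1.

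If $\mathcal R(\alpha)=0$, then $\alpha$ continues along all paths in $G$. Since $G$ is simply connected and fibre-connected, Lemma 2(a) extends $\alpha$ to $\mathbb P^N$. Conversely, $\mathcal R(\mathcal A)\subset H^0(G,\Omega^q)=0$. ∎

## 6. Proof of Theorem B

### Part 1

By Theorem A, $\alpha$ continues along all paths in $D\setminus Z$. Let $\alpha^\gamma$ be its continuation along a loop $\gamma$. Then $\alpha^\gamma-\alpha$ has zero transform, so it is the germ of a unique $\kappa(\gamma)\in\mathcal A$. Continuation fixes the elements of $\mathcal A$. Hence $\kappa$ is a homomorphism, and it describes the monodromy of every branch of $\alpha$.

For each integer $k$, the class $\alpha+k\kappa(\gamma)$ is a continuation of $\alpha$, so its support has degree $\deg V$. On each of the finitely many components of the germ $V\cup\operatorname{supp}\kappa(\gamma)$, this class vanishes for at most one $k$. So for some $k$ its support is the whole union. Lemma 1 now gives $\operatorname{supp}\kappa(\gamma)\subset V$ near $H_0$. Then $\operatorname{supp}\alpha^\gamma\subset V$, and equality of degrees gives
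$$\operatorname{supp}\alpha^\gamma=V.\tag{4}$$

Now let $\gamma$ be a meridian at a smooth point of $Z$ of codimension one. Take a small ball $B$ about this point, so that $Z\cap B$ is smooth and all its meridians are homologous to $\gamma$ in $D\setminus Z$. Put $S=S(Z\cap B)\subset U_B$, so that $\dim S\le n-1$. Let $\Gamma$ be an irreducible component of $\operatorname{supp}\kappa(\gamma)$. We claim that
$$H_t\cap\Gamma\subset S\qquad\text{for all }t\in Z\cap B.\tag{5}$$

Suppose $P\in H_t\cap\Gamma$ and $P\notin S$. Then $B_P$ contains a small holomorphic disc meeting $Z$ only at its centre $t$. Its boundary is homologous to $k\gamma$ for some $k\ge1$. Continuation within $B_P$ does not change the germ at $P$. Hence $k\kappa(\gamma)$ vanishes near $P$, contradicting $P\in\Gamma$. This proves (5).

Next let $P\in H_t\cap\Gamma$ with $t\in Z\cap B$. By (5), $B_P\subset Z$. By (5) again, every plane of $B_P$ meets $\Gamma$ only within $S$. Since $\dim S\le n-1$, almost every plane through $P$ misses $S\setminus\{P\}$.

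If $\Gamma$ were not a cone with vertex $P$, its projection from $P$ would have dimension $n$ in $\mathbb P^{N-1}$. A generic plane through $P$ would then meet $\Gamma\setminus\{P\}$, a contradiction. So $P$ is a vertex of $\Gamma$.

The vertices of $\Gamma$ form a linear space. We have shown that it meets every plane of the hypersurface $Z\cap B$, so its dimension is at least $n-1$. An irreducible $n$-dimensional cone with such a vertex is an $n$-plane.

### Part 2

By (4), the supports of the continuations form a single-valued family over $D\setminus Z$. By Lemma 2, this family comes from a closed analytic subset of $U_D\setminus S(Z)$ of pure dimension $n$. Since $\dim S(Z)\le n-1$, its closure $\widetilde V$ in $U_D$ is analytic by Remmert–Stein. As $H_0\cap S(Z)=\emptyset$, the germ of $\widetilde V$ along $H_0$ is $V$.

**Remark.** Suppose only that $\mathcal R(\alpha)$ continues along all paths in $D\setminus Z$, with finitely many branches. Then (4) holds for a finite-index subgroup of $\pi_1(D\setminus Z)$. The argument above applies to the union of the finitely many supports. In particular, *if $\mathcal R(\alpha)$ is algebraic, then $V$ lies in an $n$-dimensional projective variety.*

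### Part 3

Removing a proper analytic subset from a connected manifold induces a surjection on fundamental groups. We may therefore take $Z$ to be the polar hypersurface of $\mathcal R(\alpha)$.

Suppose $\alpha$ has a meromorphic extension. The planes meeting its poles form a proper analytic subset of $D$. Every loop can be moved off this subset, so $\kappa=0$.

Conversely, suppose $\kappa=0$, and put $S=S(Z)$. By Lemma 2, $\alpha$ extends to a class $\tilde\alpha$ on $U_D\setminus S$, with support $\widetilde V\setminus S$. We must show that $\delta\tilde\alpha$ has finite order. By (L1) and (L2), it suffices to do this near one point of each $(n-1)$-dimensional component of $S$.

Choose a smooth point $P$ of $S$ on such a component, with $P\notin S(\operatorname{Sing}Z)$. This is possible by Lemma 2(b). Almost every $t\in D_P$ is then a smooth point of $Z$.

For almost every $t\in D_P$, the set $H_t\cap\widetilde V$ is also finite. Indeed, the pairs $(t,P')$ with $t\in D_P$ and $P'\in H_t\cap\widetilde V\setminus\{P\}$ form a space of dimension at most $\dim D_P$.

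Fix such a $t$. Choose a hyperplane $\Lambda$ of $H_t$ that misses $\widetilde V\cup\{P\}$, such that the family of planes containing $\Lambda$ is not tangent to $Z$ at $t$. A generic $\Lambda$ works, since rank-one maps span $T_tG$.

Take affine coordinates with $H_t=\{x=0\}$ and $\Lambda$ at infinity. After a linear change of $x$, the hypersurface $Z$ has a local equation
$$z=b_1-g(a,b_2,\dots,b_n)=0.$$
Work in a small polydisc $\Delta$ in the coordinates $(a,z,b_2,\dots,b_n)$, where $\partial_z=\partial_{b_1}$. The moments $w_I^m$ of $\tilde\alpha$ are single-valued and tame on $\Delta\setminus Z$.

Let the $w_I^0$ have poles of order at most $k$. By Lemma 4(b), $\partial_z^{|m|+1}w_I^m$ has a pole of order at most $k+|m|+1$. Laurent expansion in $z$ then shows that $w_I^m$ has a pole of order at most $k$, for every $m$.

Let $u_m$ be the moments of a pulled-back coefficient of $\tilde\alpha$. By Lemma 4(c), the functions $z^{k+p}u_m$ are holomorphic on $\Delta$. They are tame there by the maximum principle in $z$.

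Set $a=0$ and $h(x)=x_1-g(0,x_2,\dots,x_n)$. By Lemma 3, the restriction of $h^{k+p}\tilde\alpha$ to $\{h\neq0\}$ extends across $\{h=0\}$ as a proper class. Off $S$, this extension differs from $h^{k+p}\tilde\alpha$ by a class supported on a set finite over $\{h=0\}$. That difference is zero by (L1). Therefore
$$h^{k+p}\,\delta\tilde\alpha=0\quad\text{near }P.\tag{6}$$

The function $h$ vanishes on $S$ near $P$, because a point $(x,y)\in S$ lies on the plane $H_{0,x}$, which must belong to $Z$. Also $dh(P)$ is nonzero and annihilates $T_PH_t$.

As $t$ varies, these covectors $dh(P)$ span the $(p+1)$-dimensional conormal space of $S$ at $P$. Otherwise their span would have dimension at most $p$ and would restrict injectively to a generic $T_PH_t$, which is impossible. Thus $p+1$ of the functions $h$ generate $\mathcal J_S$ near $P$. By (6), $\delta\tilde\alpha$ has finite order there.

Uniqueness and preservation of finite order follow from Lemma 1 and (L2). If $Z=\emptyset$, then $S=\emptyset$ and the extension has no poles. Conversely, a class without poles has holomorphic transform. ∎

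## 7. Proof of Theorem C

**Sufficiency.** The transform of a locally residual current on $\mathbb P^N$ is meromorphic on $G$, hence rational. It remains to treat one term $(\log f)\kappa$, with $\kappa$ supported on an $n$-plane $L$.

Let $\phi_L(t)=H_t\cap L$, a rational function of $t$. Since $\kappa$ has finite order, we may replace $\log f(ay+b,y)$ in the residue by a Taylor polynomial in $y$ at $\phi_L(t)$. Its constant term is $\log f(\phi_L(t))$, and its other coefficients are rational in $t$. Hence
$$\mathcal R((\log f)\kappa)=\log f(\phi_L(t))\,\mathcal R(\kappa)+\sum_m c_m(t)\,\mathcal R(y^m\kappa),$$
where the sum is finite and the $c_m$ are rational. Since $\mathcal R(\kappa)=0$, this form is rational.

**Necessity.** Let $Z=\bigcup Z_i$ be the polar hypersurface of $\mathcal R(\alpha)$. Let $\gamma_i$ be a meridian of $Z_i$, let $d_i$ be the degree of an equation of $Z_i$ in Plücker coordinates, and put $\kappa_i=\kappa(\gamma_i)$. The $\kappa_i$ have finite order. A general line in $G$ meets $Z_i$ transversally in $d_i$ points, so
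$$\sum_i d_i\kappa_i=0.\tag{7}$$

Let $L$ be a component of $\operatorname{supp}\kappa_i$. It is an $n$-plane by Theorem B. By (5), the closure $S_i$ of $\phi_L(Z_i)$ is a proper irreducible subvariety of $L$. The planes meeting $S_i$ form an irreducible variety of codimension $n-\dim S_i$ that contains $Z_i$. So $\dim S_i=n-1$, and $Z_i$ is exactly the set of planes meeting $S_i$. In particular $S_i=S(Z_i)$ does not depend on $L$, and different $i$ give different $S_i$.

The map $\phi_L$ is given by linear forms in the Plücker coordinates, and it is a submersion outside a set of codimension two. So a reduced equation $F_{i,L}$ of $S_i$ in $L$ pulls back to a reduced equation of $Z_i$. It follows that $\deg F_{i,L}=d_i$. Extend $F_{i,L}$ to a homogeneous polynomial on $\mathbb P^N$.

Two distinct components of $\operatorname{supp}\kappa_i$ are $n$-planes containing $S_i$, so they meet exactly in $S_i$. Hence off $S_i$ we can write $\kappa_i=\sum_L\kappa_i^L$, with $\kappa_i^L$ supported on $L$. Put $\kappa_i^L=0$ if $L$ is not a component. By (7),
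$$\sum_i d_i\kappa_i^L=0\qquad\text{for each }L.\tag{8}$$
The terms with index $j\ne i$ are regular at a generic point of $S_i$, so $\kappa_i^L$ extends across that point. Since $S_i$ is irreducible, (L2) gives $\delta\kappa_i^L=0$. Thus $\kappa_i^L\in\mathcal A$.

Choose a generic linear form $\ell$, and define near $H_0$
$$\alpha'=\frac1{2\pi\sqrt{-1}}\sum_{i,L}\log\big(F_{i,L}/\ell^{d_i}\big)\,\kappa_i^L ,$$
summing over the nonzero $\kappa_i^L$. Each $L$ is contained in $V$, so it meets $H_0$ in one point. That point is not on $S_i$, because $t_0\notin Z$. Thus $\alpha'$ is well defined, and $\mathcal R(\alpha')$ is rational by the first part.

Let $Z_{L,\infty}$ be the set of planes meeting $L\cap\{\ell=0\}$. The divisor of $(F_{i,L}/\ell^{d_i})\circ\phi_L$ is $Z_i-d_iZ_{L,\infty}$. So the monodromy of $\alpha'$ around $Z_i$ is $\sum_L\kappa_i^L=\kappa_i$. Its monodromy around $Z_{L,\infty}$ is $-\sum_id_i\kappa_i^L$, which is zero by (8).

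Meridians generate the first homology of the complement of these hypersurfaces in $G$. Hence $\alpha-\alpha'$ has rational transform and no monodromy. By Theorem B(3), it extends to a locally residual current $\alpha_0$ on $\mathbb P^N$. ∎

If $\alpha=\varphi\wedge[V]$, each $\kappa_i^L$ is given by a holomorphic $q$-form on $L\cong\mathbb P^n$ and is therefore zero. This recovers the Henkin–Passare theorem on rational transforms. Example 1 shows that logarithms do occur for general locally residual currents.

## 8. The hypotheses are needed

All three examples are currents $\varphi\wedge[V]$ in $\mathbb P^2$, with lines written $x=ay+b$.

**Example 2: linear components must be excluded in Corollary (b), even for a ball.** On the lines $y=mx$, $m=-1,0,1$, take
$$\varphi=c_m\,d(x^{-1}\log x),\qquad (c_{-1},c_0,c_1)=(1,-2,1),$$
near the line $x=\frac12$. The intersection points have $x=b/(1-am)$. Since $\sum c_m=\sum mc_m=0$, the terms in $\log b$ cancel, and the transform is
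$$-\,d\,\frac{(1+a)\log(1+a)+(1-a)\log(1-a)}{b}.$$
This is meromorphic on the unit ball $D$. But $\varphi$ is multivalued around the origin, which lies in $U_D$.

**Example 3: the condition $H^1(D,\mathbb C)=0$ is needed in (b) and (c).** On the cubic $x^3+y^3=1$, let $\omega=dx/y^2$ and $\varphi=(\log x)\,\omega$, with the same branch of $\log x$ on all three sheets. Take
$$D=\{|a|<\varepsilon,\ \tfrac14<|b|<\tfrac12\}.$$
This domain is fibre-connected, because a disc meets a round annulus in a connected set. For small $\varepsilon$, the three intersection points $P_j(a,b)$ have $x_j$ close to $b$. By Abel's theorem the transform equals $\sum_j\log(x_j/b)\,P_j^*\omega$, which is holomorphic on $D$. The monodromy is $2\pi i\,\omega\wedge[V]\neq0$.

**Example 4: without fibre-connectedness, even the support need not extend.** Let $V$ be the germ of $\{x=e^y\}$ at $(1,0)$, with $\varphi=dy$ and $H_0=\{x=1\}$. For $0\le\tau\le1$, take the line with $a=\tau/2$ through the point $(e^{2\pi i\tau},2\pi i\tau)$. These lines cross the curve transversally at those points and form an embedded arc in $G$. So the transform extends holomorphically to a thin simply connected neighbourhood $D$ of the arc.

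Any closed analytic subset of $U_D$ containing $V$ contains all those points, including $(1,2\pi i)\in H_0$. Its germ along $H_0$ therefore differs from $V$. This gives a negative answer to the first open question in [F1], even for supports.
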